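\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\cU{{\mathcal U}}

\begin{document}

\title{Poisson smoothing and the P\'olya--Vinogradov inequality for primitive characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bordignon's explicit P\'olya--Vinogradov inequality
\[
\Big|\sum_{1\le n\le N}\chi(n)\Big|\le c\sqrt q\log q
\]
for a primitive character $\chi$ modulo $q$. Here $c$ is $3/(4\pi^2)+o(1)$ or $3/(8\pi)+o(1)$ according as $\chi$ is even or odd. Our explicit lower order terms are smaller than his, and are valid for every $q\ge3$. We average the partial sums of $\chi$ against the Poisson kernel and bound the resulting error by the ordinary Burgess estimate, of which a proof is included. Partial Gaussian sums, the Montgomery--Vaughan estimate and machine computation are not needed.
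\end{abstract}

\section{Introduction}
Throughout, $\chi$ is a primitive Dirichlet character modulo $q\ge 3$. For integers $M$ and $N\ge1$ put
\[
T(M,N):=\sum_{M<n\le M+N}\chi(n),\qquad S(N,\chi):=|T(0,N)|.
\]
The classical inequality of P\'olya and Vinogradov, in the form given in \cite[Chapter 23]{Dav}, is
\begin{equation}\label{eq:classical}
|T(M,N)|\le\sqrt q\log q .
\end{equation}
Its refinements for $S(N,\chi)$ depend on the parity of $\chi$, so we set
\[
\kappa:=\begin{cases}2/\pi^2&\text{if }\chi(-1)=1,\\ 1/\pi&\text{if }\chi(-1)=-1,\end{cases}
\]
and write them as $S(N,\chi)\le(\lambda+o(1))\kappa\sqrt q\log q$. If the $o(1)$ may be left unspecified, then $\lambda=1/3$ is admissible, and a smaller value for even characters, by work of Hildebrand \cite{Hild1,Hild2} and of Granville and Soundararajan \cite{GS}. With all terms explicit, the following values have been obtained:
\begin{itemize}
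\item $\lambda=1/2$ by Pomerance \cite{Pom}, with the lower order terms later reduced by Frolenkov \cite{Fro} and by Frolenkov and Soundararajan \cite{FS};
\item $\lambda=1/4$ for square-free $q$ by Bordignon and Kerr \cite{BK};
\item $\lambda=3/8$ for arbitrary $q$ by Bordignon \cite{Bor}.
\end{itemize}
The purpose of this paper is to simplify the proof of the last result. Like Hildebrand, Bordignon expands $S(N,\chi)$ in a Fourier series and looks for cancellation among the frequencies above $q^{3/8+\epsilon}$. This calls for a bound on $\sum_{n\le x}\chi(n)e(\alpha n)$ that is uniform in $\alpha$, where $e(t)=\exp(2\pi it)$. On the minor arcs he proves an explicit form of a theorem of Montgomery and Vaughan \cite{MV}, which rests on the Brun--Titchmarsh inequality and a sieve bound for prime pairs. On the major arcs he proves a Burgess bound for $\chi$ twisted by a second character.

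We apply the Burgess bound before taking the Fourier transform. It gives $T(M,N)\ll\sqrt q$ for $N$ up to about $q^{5/8}$, so the endpoints of a character sum can be smoothed on that scale at a cost of $O(\sqrt q)$. The smoothing damps all frequencies above $q/q^{5/8}=q^{3/8}$, and the Fourier series can then be bounded by the triangle inequality. The precise statement is as follows.

\begin{theorem}\label{thm:smooth}
Let $B\ge2$, and suppose that $|T(M,N)|\le B\sqrt N$ for all integers $M$ and $N\ge1$. Then, for all $N\ge1$,
\[
S(N,\chi)\le(2\kappa\log B+4)\sqrt q .
\]
\end{theorem}

The closest earlier argument is that of Kerr \cite{Kerr}. He smooths the ends of an interval, and points out that bounds for long character sums lower the P\'olya--Vinogradov constant. His result is asymptotic, and he bounds the smoothing error by returning to the Montgomery--Vaughan estimate and the twisted Burgess bound. What we add is the observation that the untwisted Burgess bound controls this error directly when $\lambda=3/8$, together with a choice of kernel that makes the constants easy to compute. We use the Burgess bound in the following form, where $d(q)$ is the number of divisors of $q$.

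\begin{theorem}\label{thm:burgess}
For all integers $M$ and $N\ge1$,
\[
|T(M,N)|\le30\sqrt N\,q^{3/16}d(q)^{3/4}\log q .
\]
\end{theorem}

Explicit estimates of this type, for large $q$, are in \cite{Bor,HLMMT,JKL,Punch}. We claim no novelty for the method of proof. It is that of Burgess \cite{Bur}, with the shifts used by Friedlander and Iwaniec \cite{FI}, and our account is close to \cite{JKL}. Since only $\log B$ enters Theorem \ref{thm:smooth}, we can afford crude constants, and this keeps the proof short.

Combining the two theorems gives the main result of \cite{Bor} in a sharper form. We state the numerical version first.

\begin{theorem}\label{thm:numerical}
Let $0<\epsilon<1/8$ and $\log\log q\ge2/\epsilon$. Then, for all $N\ge 1$,
\[
S(N,\chi)\le\kappa\Big(\frac38+\epsilon\Big)\sqrt q\log q+7\sqrt q .
\]
If $q$ is prime and $\epsilon\ge1/10$, the same bound holds as soon as $\log\log q\ge5$.
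\end{theorem}

In \cite[Theorem 1.3]{Bor} this inequality is proved for $q\ge q_0$, with $7$ replaced by a constant $h_1$ for even $\chi$ and by $h_2$ for odd $\chi$. Table \ref{tab} lists all the cases given there for general moduli. The cases given there for prime moduli all have $\epsilon>1/10$, $\log\log q_0\ge13.9$ and $h_1,h_2\ge2468$, so they are covered as well.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{Ranges of $q$ and coefficients of $\sqrt q$}\label{tab}
\smallskip
\begin{tabular}{|c||c|c|c||c|c|}
\hline
&\multicolumn{3}{c||}{Bordignon \cite{Bor}}&\multicolumn{2}{c|}{Theorem \ref{thm:numerical}}\\
$\epsilon$&$\log\log q_0$&$h_1$&$h_2$&$\log\log q_0$&$h_1,h_2$\\
\hline\hline
$10^{-1}$&22&2727&5449&20&7\\
$10^{-2}$&209&3939&7872&200&7\\
$10^{-3}$&2081&4092&8180&2000&7\\
$10^{-4}$&20800&4108&8210&20000&7\\
\hline
$(1-10^{-1})/8$&19.7&2594&5183&17.78&7\\
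$(1-10^{-2})/8$&17.99&2480&4955&16.17&7\\
$(1-10^{-3})/8$&17.89&2469&4933&16.02&7\\
$(1-10^{-4})/8$&17.83&2468&4931&16.01&7\\
\hline
\end{tabular}
\end{table}

Theorem \ref{thm:numerical} comes from the next result, which has no restriction on the modulus and contains the general statement \cite[Theorem 1.4]{Bor}.

\begin{theorem}\label{thm:main}
For every primitive character $\chi$ modulo $q\ge3$ and every $N\ge1$,
\begin{equation}\label{eq:main1}
S(N,\chi)\le\kappa\sqrt q\Big(\frac38\log q+\frac32\log d(q)+2\log\log q\Big)+7\sqrt q .
\end{equation}
Moreover, for every $\epsilon>0$,
\begin{equation}\label{eq:main2}
S(N,\chi)\le\kappa\Big(\frac38+\epsilon\Big)\sqrt q\log q+\Big(4+\frac{8\,d(q)^{3/4}\log q}{q^{\epsilon/2}}\Big)\sqrt q .
\end{equation}
\end{theorem}

Apart from \eqref{eq:classical} and the basic properties of Gauss sums, the proof of Theorem \ref{thm:main} quotes one result. This is Burgess's bound for complete sums (Lemma \ref{lem:complete}), which is quoted in \cite{Bor} too.

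Sections \ref{sec:smooth} and \ref{sec:burgess} are independent of each other, and contain the proofs of Theorems \ref{thm:smooth} and \ref{thm:burgess}. Theorem \ref{thm:main} is deduced in Section \ref{sec:PV} and Theorem \ref{thm:numerical} in Section \ref{sec:num}. From now on we abbreviate $d=d(q)$ and $L=\log q$, so that $d\ge2$ and $L>1$.

\section{Smoothing with the Poisson kernel}\label{sec:smooth}
\subsection{Two trigonometric series}
The following is the Abel-summed analogue of \cite[Lemmas 2 and 3]{Pom}. The use of the Fourier series of $|\sin x|$ is a classical device in this subject; see \cite{Pom}.

\begin{lemma}\label{lem:trig}
For $0<r<1$ and real $\theta$,
\[
\sum_{a\ge1}\frac{r^a(1-\cos a\theta)}{a}\le\log\frac{1+r}{1-r},\qquad
\sum_{a\ge1}\frac{r^a|\sin a\theta|}{a}\le\frac2\pi\log\frac{1+r}{1-r}.
\]
\end{lemma}
\begin{proof}
The first series equals $\log|1-re^{i\theta}|-\log(1-r)$, which gives the first bound. The second follows by applying the first at the angles $2k\theta$, because
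\[
|\sin x|=\frac4\pi\sum_{k\ge1}\frac{1-\cos2kx}{4k^2-1}
\qquad\text{and}\qquad\sum_{k\ge1}\frac1{4k^2-1}=\frac12 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}
Since $\chi$ sums to zero over a period, the function $F(t)=\sum_{0<n\le t}\chi(n)$, $t\ge0$, extends to a function of period $q$ on $\mathbb R$. Put $H=q/B^2$ and
\[
G(t)=\frac1\pi\int_{-\infty}^{\infty}\frac{F(t+Hx)}{1+x^2}\,dx .
\]

We first compare $G$ with $F$ at $t=0$ and at $t=N+\frac12$. At these points $F(t+y)-F(t)$ is, up to sign, a sum of $\chi$ over at most $2|y|$ consecutive integers (for $t=0$ we omit the term $\chi(0)=0$). By hypothesis its modulus is at most $B\sqrt{2|y|}$. Since $\int_{-\infty}^\infty|x|^{1/2}(1+x^2)^{-1}dx=\pi\sqrt2$, at both points we have
\[
|G(t)-F(t)|\le B\sqrt{2H}\cdot\sqrt2=2\sqrt q .
\]
Hence
\begin{equation}\label{eq:FG}
S(N,\chi)=|F(N+\tfrac12)-F(0)|\le|G(N+\tfrac12)-G(0)|+4\sqrt q .
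\end{equation}

Next we expand $G$. As in P\'olya's proof of \eqref{eq:classical}, the Fourier coefficients of $F$ for $a\ne0$ are
\[
c_a=\frac1q\int_0^qF(t)e(-at/q)\,dt=\frac1{2\pi ia}\sum_{n=1}^q\chi(n)e(-an/q)=\frac{\overline\chi(-a)\tau(\chi)}{2\pi ia}.
\]
Here $\tau(\chi)$ is the Gauss sum, and both the last equality and $|\tau(\chi)|=\sqrt q$ hold because $\chi$ is primitive. Thus $|c_a|\le\sqrt q/(2\pi|a|)$ and $c_{-a}=-\chi(-1)c_a$. As $\int_{-\infty}^\infty e(\xi x)(1+x^2)^{-1}dx=\pi e^{-2\pi|\xi|}$, the Fourier coefficients of $G$ are $c_ar^{|a|}$, where $r=e^{-2\pi/B^2}$. They are absolutely summable and $G$ is continuous, so $G$ equals its Fourier series everywhere. Put $\theta=2\pi(N+\frac12)/q$. Pairing $a$ with $-a$ gives
\[
G(N+\tfrac12)-G(0)=
\begin{cases}
2i\sum_{a\ge1}c_ar^a\sin a\theta&\text{if }\chi(-1)=1,\\[1ex]
-2\sum_{a\ge1}c_ar^a(1-\cos a\theta)&\text{if }\chi(-1)=-1.
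\end{cases}
\]
By Lemma \ref{lem:trig}, in both cases the modulus is at most $\kappa\sqrt q\log\frac{1+r}{1-r}$. Finally,
\[
\frac{1+r}{1-r}=1+\frac2{e^{2\pi/B^2}-1}\le1+\frac{B^2}\pi\le B^2,
\]
and the theorem follows from \eqref{eq:FG}.\qed

\section{Explicit Burgess bound for all moduli}\label{sec:burgess}
We start from \cite[Lemma 7]{Bur}, in the form recorded in \cite[Lemma 3.1]{JKL}. It extends Weil's bound to composite moduli. As usual, $\omega(q)$ is the number of distinct primes dividing $q$.

\begin{lemma}[Burgess]\label{lem:complete}
Let $v_1,\dots,v_4$ be integers, at least three of which are distinct, and put $A_j=\prod_{i\ne j}(v_i-v_j)$. Then, for some $j$ with $A_j\ne0$,
\[
\Big|\sum_{x=1}^q\chi\big((x+v_1)(x+v_2)\big)\overline\chi\big((x+v_3)(x+v_4)\big)\Big|\le8^{\omega(q)}\sqrt q\,(q,A_j).
\]
\end{lemma}

The next two lemmas are the usual moment estimates of Burgess's method; compare \cite{Bur,FI,JKL}.

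\begin{lemma}\label{lem:moment}
Let $V=\lceil q^{1/4}d^{-3}\rceil$ and $W(x)=|\sum_{v=1}^V\chi(x+v)|$. Then
\[
\sum_{x=1}^qW(x)^4\le39\,qV^2 .
\]
\end{lemma}
\begin{proof}
Expand the fourth power. There are $V+14\binom V2\le7V^2$ quadruples $(v_1,\dots,v_4)$ with at most two distinct entries, and each contributes at most $q$. To the others we apply Lemma \ref{lem:complete}, using $8^{\omega(q)}\le d^3$ and $(q,A_j)\le\prod_{i\ne j}(q,v_i-v_j)$. There are $4V$ choices of $j$ and $v_j$, and
\[
\sum_{0<|k|<V}(q,k)\le2\sum_{\delta\mid q}\delta\Big\lfloor\frac{V-1}\delta\Big\rfloor\le2(V-1)d .
\]
So these quadruples contribute at most $d^3\sqrt q\cdot4V\cdot(2(V-1)d)^3$. This is at most $32qV^2$, because $(V-1)^2d^6\le\sqrt q$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $M,N$ be integers and $U$ a real number with $1\le U\le N$ and $3NU\le q$. Put $\cU=\{1\le u\le U:(u,q)=1\}$. Let $\nu(x)$ count the pairs $(n,u)$ with $M<n\le M+N$, $u\in\cU$ and $n\equiv ux\pmod q$. Then
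\[
\sum_{x=1}^q\nu(x)^2\le4NUL .
\]
\end{lemma}
\begin{proof}
The sum counts the solutions of $nu'\equiv n'u\pmod q$ with $M<n,n'\le M+N$ and $u,u'\in\cU$. Fix $u\le u'$ and write $u=ga$, $u'=gb$ with $(a,b)=1$. As $n$ and $n'$ vary, $nu'-n'u$ stays in an interval of length less than $2NU<q$, so it takes the same value at all solutions. Any two solutions $(n,n')$ therefore differ by an integer multiple of the vector with coordinates $a,b$, and there are at most $1+N/b\le2N/b$ of them. By symmetry in $u$ and $u'$, the total is at most
\[
2\sum_{g\le U}\sum_{b\le U/g}\sum_{a\le b}\frac{2N}b\le4NU(1+\log U)\le4NUL .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:burgess}}
Let $B$ be the maximum of $|T(M,N)|/\sqrt N$ over all integers $M$ and $N\ge1$. It exists because $T$ has period $q$ in each variable. Fix $M$ and $N$ attaining it, and suppose for a contradiction that $B>30q^{3/16}d^{3/4}L$. Take $V$ as in Lemma \ref{lem:moment}. Then $q^{1/4}d^{-3}\le V\le q^{1/4}$, and in particular
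\begin{equation}\label{eq:contra}
B^4>30^4L^4q/V .
\end{equation}

Put $U=N/(16V)$. The trivial bound and \eqref{eq:classical} give $B^2\le N\le qL^2/B^2$, so
\[
U\ge\frac{B^2}{16q^{1/4}}\ge12dL,\qquad NU\le\frac{q^2L^4}{16VB^4}\le\frac q3 .
\]
Hence Lemma \ref{lem:count} applies. Also $q/\varphi(q)\le\prod_{j\le\omega(q)}(1+1/j)=\omega(q)+1\le3L$, and therefore
\begin{equation}\label{eq:U}
|\cU|=\sum_{\delta\mid q}\mu(\delta)\Big\lfloor\frac U\delta\Big\rfloor\ge\frac U{3L}-d\ge\frac U{4L}.
\end{equation}

For $u\in\cU$ and $1\le v\le V$ we have $uv\le N/16$, so the definition of $B$ gives
\[
|T(M+uv,N)-T(M,N)|=|T(M+N,uv)-T(M,uv)|\le\tfrac12B\sqrt N .
\]
Summing over $u$ and $v$, and recalling that $|T(M,N)|=B\sqrt N$, we find that
\[
\tfrac12B\sqrt N\,|\cU|V\le\sum_{M<n\le M+N}\sum_{u\in\cU}\Big|\sum_{v=1}^V\chi(n+uv)\Big|=\sum_{x=1}^q\nu(x)W(x).
\]
Since $\sum_x\nu(x)=N|\cU|$, H\"older's inequality and Lemmas \ref{lem:moment} and \ref{lem:count} yield
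\begin{align*}
\big(\tfrac12B\sqrt N\,|\cU|V\big)^4&\le\Big(\sum_x\nu(x)\Big)^2\Big(\sum_x\nu(x)^2\Big)\Big(\sum_xW(x)^4\Big)\\
&\le(N|\cU|)^2\cdot4NUL\cdot39qV^2 .
\end{align*}
With $N=16UV$ and \eqref{eq:U}, this gives
\[
B^4\le16\cdot156\,\frac{NULq}{|\cU|^2V^2}\le16^3\cdot156\,\frac{L^3q}V .
\]
As $16^3\cdot156=638976<30^4$ and $L>1$, we have contradicted \eqref{eq:contra}.\qed

\section{The explicit P\'olya--Vinogradov inequality}\label{sec:PV}
\subsection{Proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:burgess} we may take $B=30q^{3/16}d^{3/4}L$ in Theorem \ref{thm:smooth}. This gives \eqref{eq:main1}, since $4+\frac2\pi\log30<7$. For \eqref{eq:main2}, write $B=q^{3/16+\epsilon/2}y$ with $y=30d^{3/4}Lq^{-\epsilon/2}$. From $\log y\le y/e$ and $\kappa\le1/\pi$ we get
\[
2\kappa\log B\le\kappa\Big(\frac38+\epsilon\Big)L+\frac{2y}{\pi e},
\]
and it remains to note that $60/(\pi e)<8$.\qed

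\subsection{Comparison with Bordignon's general bound}
The bound in \cite[Theorem 1.4]{Bor} has the same main term as \eqref{eq:main2}. Its parameters, which come from Theorem 1.1 and Lemma 1.2 of that paper, satisfy $q\ge10^5$, $m\ge0.53$, $\gamma\ge2$ and $0<\epsilon\le5/8$. After positive terms are discarded, its coefficient of $\sqrt q$ is still at least
\[
1+\frac{e^\pi-1-\pi}{2\pi}+\frac1\pi\Big(\frac1L+\frac58-\epsilon\Big)\,3mL^{2\gamma+1}(1+4\pi L^\gamma)(L\log L)^{1/2}\,\frac{D^{3/2}}{q^{\epsilon/2}} .
\]
Here $D$ is an explicit upper bound for $d$, or $d$ itself in the variant for moduli with a fixed number of divisors. This expression exceeds $4+6L^6d^{3/2}q^{-\epsilon/2}$, which in turn exceeds the corresponding coefficient in \eqref{eq:main2}. So \eqref{eq:main2} implies that theorem, and its variant, for all admissible values of the parameters.

\section{Numerical ranges}\label{sec:num}
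It remains to prove Theorem \ref{thm:numerical}. Put $\ell=\log\log q$. By \eqref{eq:main1} it is enough to show that
\[
\tfrac32\log d+2\ell\le\epsilon L .
\]
Nicolas and Robin \cite{NR} proved that $\log d\le1.07L/\ell$ for all $q\ge3$. If $\ell\ge2/\epsilon>16$, then $2\ell^2\le0.39e^\ell=0.39L$, and so
\[
\tfrac32\log d+2\ell\le(1.605+0.39)\frac L\ell\le\frac{2L}\ell\le\epsilon L .
\]
If $q$ is prime, then $d=2$, and $\frac32\log2+2\ell\le e^\ell/10=L/10$ for all $\ell\ge5$.\qed

\end{document}
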